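\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Fractional $p$-Laplacian parabolic problem with integrable data]{A short existence proof for the fractional $p$-Laplacian parabolic problem with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
(P)\quad
\left\{
\begin{array}{rcll}
u_t+(-\Delta)^s_p u&=&f&\text{in }\Om\times(0,T),\\
u&=&0&\text{in }(\R^N\setminus\Om)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{in }\Om,
\end{array}
\right.
$$
with $\Om$ bounded and $f,u_0$ integrable. Abdellaoui, Attar, Bentifour and Peral proved that $(P)$ has a weak solution whose derivatives of any order less than $s$ are $q$-integrable for all $q<p-\frac{N}{N+s}$. We derive both the existence and the regularity from one elementary inequality of Chebyshev type, without Sobolev embeddings, interpolation or power test functions.

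We also give a short proof that this solution is an entropy solution, for data of any sign, and we show that the exponent of integrability in time cannot be raised above $p-\frac{N}{N+s}$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Om\subset\R^N$ be a bounded open set and let $0<s<1<p<\infty$. The subject of this note is the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
u_t+(-\Delta)^s_p u&=&f&\text{in }\Om_T=\Om\times(0,T),\\
u&=&0&\text{in }(\R^N\setminus\Om)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{in }\Om,
\end{array}
\right.
\end{equation}
where
$$
(-\Delta)^s_pv(x)=\mathrm{P.V.}\int_{\R^N}\frac{|v(x)-v(y)|^{p-2}(v(x)-v(y))}{|x-y|^{N+ps}}\,dy
$$
and the data $f\in L^1(\Om_T)$, $u_0\in L^1(\Om)$ may change sign.

For local operators, the theory with such data goes back to Boccardo and Gallou\"et \cite{BG}. Entropy solutions were introduced in \cite{B6} and carried over to parabolic equations in \cite{Pri}. In the nonlocal setting, see \cite{LPPS} for $p=2$, \cite{MRT,Vaz} for $f=0$, and \cite{KMS,AAB,Gk} for the stationary equation.

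Problem \eqref{P} was solved, for $p<N$, by Abdellaoui, Attar, Bentifour and Peral \cite[Theorem 3.1]{AABP}. They construct a weak solution and estimate its Gagliardo seminorms of order $s_1<s$ and exponent
\begin{equation}\label{p2}
q<p_2:=\frac{N(p-1)+ps}{N+s}=p-\frac{N}{N+s}.
\end{equation}
Their proof, like that of \cite{KMS}, adapts the scheme of Boccardo and Gallou\"et. The Sobolev inequality and interpolation give a Marcinkiewicz bound for $u$. The test functions $1-(1+u^\pm)^{-\alpha}$ and several algebraic inequalities give a weighted energy bound. H\"older's inequality combines the two, and the limit in the nonlocal term is then taken region by region. For nonnegative data they also obtain an entropy solution. The later papers \cite{TZZ,LDBW} treat renormalized and entropy solutions with nonnegative data, including uniqueness, and rely on the strong convergence of truncations.

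Our aim is a simpler proof of the theorem of \cite{AABP}. Let $\delta v=(v(x)-v(y))/|x-y|^s$ and let $T_k$ be the truncation at height $k$. We fix one finite measure $\mu$ on pairs $(x,y)$ and observe that
$$
\mu\{|\delta v|>\lambda\}\le \frac{C}{\lambda^p}\,\|T_k(v)\|^p_{W^{s,p}_0(\Om)}
\qquad\text{if }\ \|v\|_{L^1}\le M,\quad \lambda=k\,(k/M)^{s/N}.
$$
This is Chebyshev's inequality with only a truncation of $v$ on the right, and it is proved in a few lines. Integrated in time, it bounds $\delta u$ in weak $L^{p_2}$. That single bound gives all the fractional estimates and, since $p_2>p-1$, the convergence of the whole nonlocal term, tails included. Apart from basic functional analysis, the only result we import for this is the existence of gradient flows in Hilbert spaces, which we apply to smooth data.

Several ideas are borrowed. Splitting a level set of the gradient according to the size of the function is the method of \cite{B6}, which is also the origin of our use of Fatou's lemma in Section \ref{s:entropy}. Treating a difference quotient as a gradient, with respect to a locally finite measure on pairs, comes from \cite{KMS2}. The comparison of a level set with a ball in Lemma \ref{key} is a crude form of an estimate of Savin and Valdinoci (see \cite[Lemma 6.1]{DPV}), and is akin to Brezis's averaging proof of the fractional Sobolev inequality (see \cite{Ponce}). Lemma \ref{basic} is standard; compare \cite{Pri,MRT,AABP}. What we contribute is the reduction of the theorem to the inequality above.

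One clause of \cite[Theorem 3.1]{AABP} needs a correction. In the arXiv version its last sentence reads $u\in L^p(0,T;W^{s_1,q}_0(\Om))$, whereas the estimate behind it, \cite[Lemma 3.3]{AABP}, concerns $L^q(0,T;W^{s_1,q}_0(\Om))$. We prove the statement with $L^q$, and show that the one with $L^p$ is false.

Section \ref{s:prel} fixes the notation, and Section \ref{s:weak} contains the main theorem and its proof. The other two sections are complements: Section \ref{s:entropy} gives the entropy formulation, and Section \ref{s:further} the counterexample just mentioned.

\section{Preliminaries and functional framework}\label{s:prel}

Functions on $\Om$ are extended by zero to $\R^N$. On $D_\Om=(\Om\times\R^N)\cup(\R^N\times\Om)$ we put
$$
\delta v(x,y)=\frac{v(x)-v(y)}{|x-y|^s},\qquad dm=\frac{dx\,dy}{|x-y|^N}.
$$
With $J(a)=|a|^{p-2}a$, the form associated with $(-\Delta)^s_p$ is
$$
\E(v,\phi)=\frac12\iint_{D_\Om}J(\delta v)\,\delta\phi\,dm .
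$$

For $0<\sigma<1\le q$, let $W^{\sigma,q}_0(\Om)$ be the closure of $C_0^\infty(\Om)$ in $W^{\sigma,q}(\R^N)$. This is the smallest of the spaces usually given that name, so our membership statements hold under the other conventions too. We write $X=W^{s,p}_0(\Om)$. Since $\Om$ is bounded, $\|v\|_X=\|\delta v\|_{L^p(m)}$ is an equivalent norm on $X$. Two familiar facts will be used.
\begin{itemize}
\item[(F1)] If a bounded sequence in $X$, or in $L^p(0,T;X)$, converges a.e., then the limit belongs to that space and the sequence converges to it weakly. This follows from reflexivity.
\item[(F2)] If $\psi$ is Lipschitz, $\psi(0)=0$ and $v\in X$, then $\psi(v)\in X$ and $\|\psi(v)\|_X\le\mathrm{Lip}(\psi)\|v\|_X$. For $v\in C_0^\infty(\Om)$ one mollifies $\psi(v)$, and (F1) gives the general case.
\end{itemize}

\begin{Definition}
A weak solution of \eqref{P} is a function $u\in C([0,T];L^1(\Om))$ with $u(0)=u_0$ such that, for each $\phi\in C_0^\infty(\Om_T)$, we have $J(\delta u)\,\delta\phi\in L^1(dm\,dt)$ and
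\begin{equation}\label{weak}
-\iint_{\Om_T}u\,\phi_t\,dx\,dt+\int_0^T\E(u,\phi)\,dt=\iint_{\Om_T}f\phi\,dx\,dt .
\end{equation}
\end{Definition}

For smooth data we use the following classical result \cite[Th\'eor\`emes 3.4 and 3.6]{Br}.

\begin{Theorem}\label{brezis}
Let $H$ be a Hilbert space and let $F:H\to[0,\infty]$ be convex and lower semicontinuous, with $F(0)=0$. If $F(u_0)<\infty$ and $f\in L^2(0,T;H)$, there is a unique $u\in W^{1,2}(0,T;H)$ such that $u(0)=u_0$ and $f-u_t\in\partial F(u)$ for a.e.\ $t$. Moreover, $F(u(t))$ is bounded on $[0,T]$.
\end{Theorem}

Take $H=L^2(\Om)$, with $F(v)=\frac1{2p}\|v\|_X^p$ on $X\cap H$ and $F=\infty$ elsewhere. This functional is lower semicontinuous by (F1), and its derivative at $v$ in a direction $\phi\in X\cap H$ is $\E(v,\phi)$. So for $f\in C_0^\infty(\Om_T)$ and $u_0\in C_0^\infty(\Om)$ we obtain $u\in W^{1,2}(0,T;L^2(\Om))\cap L^\infty(0,T;X)$ such that $u(0)=u_0$ and, for a.e.\ $t$,
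\begin{equation}\label{strong}
\int_\Om u_t\,\phi\,dx+\E(u,\phi)=\int_\Om f\phi\,dx\qquad\text{for all }\phi\in X\cap L^2(\Om).
\end{equation}
We call $u$ the \emph{strong solution}. It satisfies \eqref{weak}.

Let $T_k(a)=\max\{-k,\min\{a,k\}\}$ and $\Theta_k(a)=\int_0^aT_k$. Then $0\le\Theta_k(a)\le k|a|$, and $\Theta_k(a)/k\to|a|$ as $k\to0$. For nondecreasing $\psi$ we have, pointwise,
\begin{equation}\label{mono}
\big(J(\delta v)-J(\delta\tilde v)\big)\,\delta\psi(v-\tilde v)\ge0,
\qquad
J(\delta v)\,\delta T_k(v)\ge|\delta T_k(v)|^p .
\end{equation}
Indeed, each factor of the first product is zero or has the sign of $\delta(v-\tilde v)$. For the second inequality use also $|\delta T_k(v)|\le|\delta v|$.

Finally, we damp $m$ by a logarithm to make it finite:
$$
d\mu=\frac{dm}{\ell},\qquad \ell(x,y)=1+\log^2|x-y|,\qquad d\mu_T=d\mu\,dt\ \text{ on }D_\Om\times(0,T).
$$
The constant $c_N=\int_{\R^N}|z|^{-N}(1+\log^2|z|)^{-1}dz$ is finite, and
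\begin{equation}\label{marg}
\mu\{(x,y):x\in E\text{ or }y\in E\}\le2c_N|E|\qquad\text{for measurable }E\subset\Om .
\end{equation}
In particular $\mu$ and $\mu_T$ are finite. The logarithm costs less than any power.

\begin{Lemma}\label{log}
Let $q>0$ and $0<s_1<s$. There is $C=C(N,s,s_1,q,\Om)$ such that every measurable $v$ vanishing outside $\Om$ satisfies
$$
\int_\Om|v|^q\,dx+\iint_{\R^{2N}}\frac{|v(x)-v(y)|^q}{|x-y|^{N+qs_1}}\,dx\,dy\le C\iint_{D_\Om}|\delta v|^q\,d\mu .
$$
\end{Lemma}

\begin{proof}
Where $|x-y|\le\operatorname{diam}\Om$, the ratio $|x-y|^{q(s-s_1)}\ell$ of the two kernels is bounded. Where $|x-y|>\operatorname{diam}\Om$, at most one of $v(x),v(y)$ is nonzero. Over that region, each of the two double integrals is therefore a finite positive multiple of $\int_\Om|v|^q\,dx$.
\end{proof}

\section{Existence and regularity of a weak solution}\label{s:weak}

We can now state the main theorem. The exponent $p_2$ is defined in \eqref{p2}.

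\begin{Theorem}\label{main}
For every $(f,u_0)\in L^1(\Om_T)\times L^1(\Om)$ there is a weak solution $u$ of \eqref{P} with the following properties.
\begin{enumerate}
\item $T_k(u)\in L^p(0,T;W^{s,p}_0(\Om))$ for every $k>0$.
\item If $0<q<p_2$ and $0<s_1<s$, then
$$
\int_0^T\iint_{\R^{2N}}\frac{|u(x,t)-u(y,t)|^q}{|x-y|^{N+qs_1}}\,dx\,dy\,dt\le C,
$$
where $C$ depends on $f,u_0$ only through $M=\|f\|_{L^1(\Om_T)}+\|u_0\|_{L^1(\Om)}$.
\item If $1\le q<p_2$ and $0<s_1<s$, then $u\in L^q(0,T;W^{s_1,q}_0(\Om))$.
\item If $f\ge0$ and $u_0\ge0$, then $u\ge0$.
\end{enumerate}
\end{Theorem}

We may assume $M>0$. By cutting off and mollifying, choose $f_n\in C_0^\infty(\Om_T)$ and $u_{0n}\in C_0^\infty(\Om)$ which converge in $L^1$ to $f$ and $u_0$, satisfy $\|f_n\|_{L^1}+\|u_{0n}\|_{L^1}\le M$, and are nonnegative if $f$ and $u_0$ are. Let $u_n$ be the corresponding strong solutions. The first lemma contains all the estimates that we take from the equation.

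\begin{Lemma}\label{basic}
For all $n,j$ and all $k>0$,
\begin{gather}
\sup_{t}\|u_n(t)-u_j(t)\|_{L^1(\Om)}\le\|f_n-f_j\|_{L^1(\Om_T)}+\|u_{0n}-u_{0j}\|_{L^1(\Om)},\label{contr}\\
\sup_t\|u_n(t)\|_{L^1(\Om)}\le M,\qquad\int_0^T\|T_k(u_n)\|_X^p\,dt\le2Mk.\label{energy}
\end{gather}
If the data are nonnegative, so is $u_n$.
\end{Lemma}

\begin{proof}
Let $\psi$ be Lipschitz and nondecreasing with $\psi(0)=0$, and let $\Psi(a)=\int_0^a\psi$. Put $w=u_n-u_j$. Test the equations \eqref{strong} for $u_n$ and $u_j$ with $\psi(w)$, subtract, and integrate over $(0,\tau)$:
\begin{equation}\label{id}
\begin{split}
\int_\Om\Psi(w(\tau))\,dx&+\int_0^\tau\big[\E(u_n,\psi(w))-\E(u_j,\psi(w))\big]\,dt\\
&=\int_\Om\Psi(w(0))\,dx+\int_0^\tau\!\!\int_\Om(f_n-f_j)\,\psi(w)\,dx\,dt .
\end{split}
\end{equation}
Both terms on the left are nonnegative, the second by \eqref{mono}. Taking $\psi=T_k$, dividing by $k$ and letting $k\to0$, we get \eqref{contr}.

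The identity also holds with $u_j$ and its data replaced by zero. For $\psi=T_k$ its right side is then at most $Mk$. The first bound in \eqref{energy} follows as before, and the second follows from \eqref{mono}. For $\psi(a)=\min\{a,0\}$ and nonnegative data the right side is at most zero, so $u_n\ge0$.
\end{proof}

The second lemma is the key step. It involves neither time nor the equation.

\begin{Lemma}\label{key}
Let $v\in X$ with $\|v\|_{L^1(\Om)}\le M$, let $k>0$, and put $\lambda=k\,(k/M)^{s/N}$. Then
$$
\mu\{|\delta v|>\lambda\}\le C(N,s,p)\,\lambda^{-p}\,\|T_k(v)\|_X^p .
$$
\end{Lemma}

\begin{proof}
Let $E=\{|v|>k\}$ and define $r$ by $|B_r|=4M/k$. Fix $x\in E$. The set $\{|v|>k/2\}$ has measure at most $2M/k$, so $|v(y)|\le k/2$ on at least half of the ball $B_r(x)$. For these $y$,
$$
|\delta T_k(v)(x,y)|\ge\frac{k}{2r^s}=c\lambda,\qquad c=c(N,s)>0 .
$$
Integrating over such $y$, and then over $x\in E$, gives
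\begin{equation}\label{level}
\|T_k(v)\|_X^p\ge(c\lambda)^p\,\frac{|B_r|}{2r^N}\,|E|=\frac{|B_1|}2\,(c\lambda)^p\,|E| .
\end{equation}
If neither $x$ nor $y$ lies in $E$, then $\delta v(x,y)=\delta T_k(v)(x,y)$. By \eqref{marg}, the bound $\mu\le m$ and Chebyshev's inequality,
$$
\mu\{|\delta v|>\lambda\}\le2c_N|E|+\lambda^{-p}\|T_k(v)\|_X^p ,
$$
and \eqref{level} bounds the first term.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{contr}, $u_n$ converges in $C([0,T];L^1(\Om))$ to a function $u$ with $u(0)=u_0$. Passing to a subsequence, we have $u_n\to u$ a.e., and hence $\delta u_n\to\delta u$ $\mu_T$-a.e. Properties (1) and (4) follow from Lemma \ref{basic} and (F1).

Given $\lambda>0$, apply Lemma \ref{key} to $u_n(t)$ with $k=\lambda^{\frac N{N+s}}M^{\frac s{N+s}}$, and integrate in $t$. By \eqref{energy},
\begin{equation}\label{marc}
\mu_T\{|\delta u_n|>\lambda\}\le C\lambda^{-p}Mk=C\,M^{\frac{N+2s}{N+s}}\,\lambda^{-p_2}.
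\end{equation}
Since $\mu_T$ is finite, the sequence $|\delta u_n|^q$ is bounded in $L^1(\mu_T)$ and equi-integrable whenever $0<q<p_2$. This range includes $q=p-1$. Vitali's theorem therefore gives
\begin{equation}\label{conv}
\delta u_n\to\delta u\ \text{ in }L^q(\mu_T)\ \text{ for }0<q<p_2,
\qquad
J(\delta u_n)\to J(\delta u)\ \text{ in }L^1(\mu_T).
\end{equation}

Property (2) now follows from Lemma \ref{log}. For $1\le q<p_2$, that lemma and H\"older's inequality show that $X$ embeds continuously in $W^{s_1,q}_0(\Om)$. So $u_n\in L^q(0,T;W^{s_1,q}_0(\Om))$, and by \eqref{conv} and the same lemma $u_n\to u$ in the norm of this space. This proves (3).

Finally, let $\phi\in C_0^\infty(\Om_T)$. Since $|\delta\phi|\le C\min\{|x-y|^{1-s},|x-y|^{-s}\}$, the function $\ell\,\delta\phi$ is bounded. By \eqref{conv}, $J(\delta u)\,\delta\phi\in L^1(dm\,dt)$ and
$$
\int_0^T\E(u_n,\phi)\,dt=\frac12\int J(\delta u_n)\,(\ell\,\delta\phi)\,d\mu_T\longrightarrow\int_0^T\E(u,\phi)\,dt .
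$$
The other two terms of \eqref{weak} converge because $u_n\to u$ and $f_n\to f$ in $L^1(\Om_T)$. Thus $u$ is a weak solution.
\end{proof}

\begin{remark}
The proof gives slightly more than was stated. By Fatou's lemma, $u$ itself satisfies \eqref{marc}, which is a weak-type estimate at the endpoint $q=p_2$, $s_1=s$, up to the factor $\ell$. Likewise, integrating \eqref{level} in time gives
$$
|\{|u|>k\}|\le C\,M^{1+\frac{ps}N}\,k^{-(p-1+\frac{ps}N)},
$$
which is the Marcinkiewicz bound of \cite[Lemma 3.2]{AABP}.
\end{remark}

\begin{remark}
By \eqref{contr}, $u$ does not depend on the approximating sequence, and it depends continuously on $(f,u_0)$ in $L^1$. For bounded data it is the usual energy solution, as one sees by testing the difference of the two equations with the difference between that solution and $u_n$. Hence $u$ is the solution obtained in \cite{AABP} by truncating the data.
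\end{remark}

\section{The limit of the approximations is an entropy solution}\label{s:entropy}

We use \cite[Definition 4.1]{AABP}, without the restriction to nonnegative data. The term containing $v_t$ is written, as in \cite{TZZ}, with the sign given by integration by parts.

\begin{Definition}
Let $u\in C([0,T];L^1(\Om))$ satisfy $T_k(u)\in L^p(0,T;X)$ for all $k>0$. Let $R_h$ be the set of $(x,y,t)$ for which the numbers $a=u(x,t)$, $b=u(y,t)$ satisfy $\max\{|a|,|b|\}\ge h+1$ and either $\min\{|a|,|b|\}\le h$ or $ab<0$. We call $u$ an entropy solution of \eqref{P} if
\begin{equation}\label{tail}
\lim_{h\to\infty}\iiint_{R_h}\frac{|u(x,t)-u(y,t)|^{p-1}}{|x-y|^{N+ps}}\,dx\,dy\,dt=0
\end{equation}
and
\begin{equation}\label{entr}
\begin{split}
\int_\Om\Theta_k(u-v)(T)\,dx&+\int_0^T\big[\langle v_t,T_k(u-v)\rangle+\E(u,T_k(u-v))\big]\,dt\\
&\le\int_\Om\Theta_k(u_0-v(0))\,dx+\iint_{\Om_T}f\,T_k(u-v)\,dx\,dt
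\end{split}
\end{equation}
for all $k>0$ and all $v\in L^p(0,T;X)\cap L^\infty(\Om_T)\cap C([0,T];L^1(\Om))$ such that $v_t\in L^{p'}(0,T;X')$.
\end{Definition}

For nonnegative data the next result is \cite[Theorem 4.2]{AABP}. We obtain \eqref{tail} with the test function used there. For \eqref{entr} we need neither a distinction between $p\le2$ and $p>2$ nor the strong convergence of truncations.

\begin{Theorem}
For all $(f,u_0)\in L^1(\Om_T)\times L^1(\Om)$, the solution constructed in Section \ref{s:weak} is an entropy solution.
\end{Theorem}

\begin{proof}
Use \eqref{id} with $u_j$ replaced by zero and $\psi=T_{h+1}-T_h$, and let $n\to\infty$. By Fatou's lemma,
$$
\int_0^T\E(u,\psi(u))\,dt\le\int_{\{|u_0|>h\}}|u_0|\,dx+\iint_{\{|u|>h\}}|f|\,dx\,dt .
$$
The right side tends to zero as $h\to\infty$. The integrand on the left is nonnegative, and $|\psi(u(x,t))-\psi(u(y,t))|\ge1$ on $R_h$. This proves \eqref{tail}.

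Next recall the usual formula
$$
\int_0^T\langle w_t,T_k(w)\rangle\,dt=\int_\Om\Theta_k(w(T))\,dx-\int_\Om\Theta_k(w(0))\,dx,
$$
valid for $w\in L^p(0,T;X)\cap C([0,T];L^1(\Om))$ with $w_t\in L^{p'}(0,T;X')$. (Reflect $w$ at $t=0$ and $t=T$, mollify in time, and pass to the limit in the chain rule using (F1) and (F2).) By \eqref{strong} it applies to $w=u_n-v$. Testing \eqref{strong} with $z_n=T_k(u_n-v)$, we find that $u_n$ satisfies \eqref{entr} with equality, for the data $f_n,u_{0n}$.

Let $K=k+\|v\|_{L^\infty}$. Then $z_n=T_k(T_K(u_n)-v)$, so $z_n$ is bounded in $L^p(0,T;X)$ by \eqref{energy}. By (F1) it converges weakly there to $z=T_k(u-v)$. It also converges boundedly a.e., and $u_n\to u$ in $C([0,T];L^1(\Om))$. Hence all the terms not containing $\E$ converge. The remaining one equals
$$
\frac12\int_0^T\iint_{D_\Om}\big(J(\delta u_n)-J(\delta v)\big)\,\delta z_n\,dm\,dt+\int_0^T\E(v,z_n)\,dt .
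$$
The first integrand is nonnegative by \eqref{mono}, so Fatou's lemma applies to it. The second integral converges because $z_n\rightharpoonup z$. Therefore $J(\delta u)\,\delta z\in L^1(dm\,dt)$ and
$$
\int_0^T\E(u,z)\,dt\le\liminf_{n\to\infty}\int_0^T\E(u_n,z_n)\,dt ,
$$
which gives \eqref{entr}.
\end{proof}

\section{A further result: the exponent in time.}\label{s:further}

Property (3) of Theorem \ref{main} is nonvacuous exactly when $p_2>1$, and in that case the condition $p>2-\frac sN$ of \cite{AABP} holds automatically. We show that no time exponent $\rho>p_2$ can serve for all the pairs $(q,s_1)$ in (3), whichever weak solution is chosen. The case $\rho=p$ justifies the correction announced in the Introduction.

\begin{Proposition}
Let $p<N$ and $1<p_2<\rho<\infty$. There is a nonnegative $f\in L^1(\Om_T)$ such that, for $q<p_2$ and $s_1<s$ close enough to $p_2$ and $s$, no function $u\in L^\rho(0,T;W^{s_1,q}(\Om))$ satisfies \eqref{weak} for all $\phi\in C_0^\infty(\Om_T)$.
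\end{Proposition}

\begin{proof}
Put
$$
\beta=ps+N(p-2)=p_2(N+s)-N>0,\qquad\kappa=N+s_1-\frac Nq,\qquad\gamma=\kappa-\frac\beta\rho .
$$
As $(q,s_1)\to(p_2,s)$ we have $\gamma\to\beta(1/p_2-1/\rho)>0$. So we may assume that $\gamma>0$, $q>\max\{1,p-1\}$ and $s_2:=ps-(p-1)s_1<1$.

After a translation there is a ball $B\Subset\Om$ centred at the origin. Fix a nonzero $\phi\ge0$ in $C_0^\infty(B\times(0,T))$, and let $\phi_r(x,t)=\phi(x/r,t/r^\beta)$ for $0<r\le1$. The function
$$
f=\sum_{j\ge1}j^{-2}\,2^{j(N+\beta)}\phi_{2^{-j}}
$$
is nonnegative and integrable, and
\begin{equation}\label{lower}
\iint_{\Om_T}f\,\phi_{2^{-j}}\,dx\,dt\ge j^{-2}\|\phi\|_{L^2}^2 .
\end{equation}

Suppose that $u$ satisfies \eqref{weak} and that $a(t)=\|u(t)\|_{W^{s_1,q}(\Om)}$ belongs to $L^\rho(0,T)$. Since $s_1q<N$, the space $W^{s_1,q}(B)$ embeds in $L^{Nq/(N-s_1q)}(B)$ \cite[Theorem 6.7]{DPV}. By H\"older's inequality,
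$$
\Big|\int_\Om u\,\partial_t\phi_r\,dx\Big|\le Cr^{-\beta}\int_{rB}|u|\,dx\le Cr^{-\beta}\,r^\kappa a(t).
$$
Only pairs with a point in $B$ contribute to $\E(u,\phi_r)$. Since $B\Subset\Om$, the integral of $|u(x,t)-u(y,t)|^q|x-y|^{-N-qs_1}$ over these pairs is at most $Ca(t)^q$. Let $1/\theta=1-(p-1)/q$. H\"older's inequality for $m$ and scaling give
$$
|\E(u,\phi_r)|\le Ca(t)^{p-1}[\phi_r(t)]_{W^{s_2,\theta}(\R^N)}
\le Ca(t)^{p-1}r^{\frac N\theta-s_2}=Cr^{-\beta}\big(r^\kappa a(t)\big)^{p-1},
$$
where the brackets denote the Gagliardo seminorm. Insert both bounds in \eqref{weak}. As $\rho>\max\{1,p-1\}$, H\"older's inequality in time yields
$$
\iint_{\Om_T}f\phi_r\,dx\,dt\le Cr^{-\beta}\int_0^{Tr^\beta}\big[r^\kappa a+(r^\kappa a)^{p-1}\big]\,dt\le C\big(r^\gamma+r^{(p-1)\gamma}\big).
$$
For $r=2^{-j}$ and $j$ large, this contradicts \eqref{lower}.
\end{proof}

\begin{thebibliography}{99}

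\bibitem{AAB} \textsc{B. Abdellaoui, A. Attar, R. Bentifour}, \emph{On the fractional $p$-Laplacian equations with weight and general datum}, Adv. Nonlinear Anal. 8 (2019), 144--174.

\bibitem{AABP} \textsc{B. Abdellaoui, A. Attar, R. Bentifour, I. Peral}, \emph{On fractional $p$-Laplacian parabolic problem with general data}, arXiv:1612.01301 (2016). Statements and numbering are quoted from this version.

\bibitem{B6} \textsc{Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez}, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 241--273.

\bibitem{BG} \textsc{L. Boccardo, T. Gallou\"et}, \emph{Nonlinear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{Br} \textsc{H. Brezis}, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

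\bibitem{DPV} \textsc{E. Di Nezza, G. Palatucci, E. Valdinoci}, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{Gk} \textsc{K. T. Gkikas}, \emph{Nonlinear nonlocal equations involving subcritical or power nonlinearities and measure data}, arXiv:2307.07769 (2023).

\bibitem{KMS} \textsc{T. Kuusi, G. Mingione, Y. Sire}, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. 337 (2015), 1317--1368.

\bibitem{KMS2} \textsc{T. Kuusi, G. Mingione, Y. Sire}, \emph{Nonlocal self-improving properties}, Anal. PDE 8 (2015), 57--114.

\bibitem{LPPS} \textsc{T. Leonori, I. Peral, A. Primo, F. Soria}, \emph{Basic estimates for solutions of a class of nonlocal elliptic and parabolic equations}, Discrete Contin. Dyn. Syst. 35 (2015), 6031--6068.

\bibitem{LDBW} \textsc{S. Liu, G. Dong, H. Bi, B. Wu}, \emph{On the solutions to variable-order fractional $p$-Laplacian evolution equation with $L^1$-data}, arXiv:2501.04326 (2025).

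\bibitem{MRT} \textsc{J. M. Maz\'on, J. D. Rossi, J. Toledo}, \emph{Fractional $p$-Laplacian evolution equations}, J. Math. Pures Appl. (9) 105 (2016), 810--844.

\bibitem{Ponce} \textsc{A. C. Ponce}, \emph{Elliptic PDEs, Measures and Capacities}, EMS Tracts in Mathematics 23, European Mathematical Society, Z\"urich, 2016.

\bibitem{Pri} \textsc{A. Prignet}, \emph{Existence and uniqueness of ``entropy'' solutions of parabolic problems with $L^1$ data}, Nonlinear Anal. 28 (1997), 1943--1954.

\bibitem{TZZ} \textsc{K. Teng, C. Zhang, S. Zhou}, \emph{Renormalized and entropy solutions for the fractional $p$-Laplacian parabolic equation with $L^1$ data}, arXiv:1708.04744 (2017).

\bibitem{Vaz} \textsc{J. L. V\'azquez}, \emph{The Dirichlet problem for the fractional $p$-Laplacian evolution equation}, J. Differential Equations 260 (2016), 6038--6056.

\end{thebibliography}
\end{document}
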